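# Minimal codes, cutting blocking sets, and a counting proof of the distance bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Qiu, Liao and Zhou characterized minimal linear codes as cutting blocking sets. Using Jamison's theorem, they deduced the conjectured bound $d\ge (k-1)(q-1)+1$. We prove both statements from the definitions. The bound follows by comparing the translates of one product with a list of monomials. The only facts used are that $x^q=x$ in $\mathbb F_q$ and that a linearly independent set is no larger than a spanning set. The same count proves Jamison's theorem and Bruen's extension of it.

## 1. The results

Let $F=\mathbb F_q$. Let $C\subseteq F^n$ be a linear code of dimension $k$, with a generator matrix $G$ whose columns are $g_1,\dots,g_n$. Zero columns and proportional columns are allowed. Write $\operatorname{supp}(c)=\{i:c_i\ne0\}$ and $\operatorname{wt}(c)=|\operatorname{supp}(c)|$.

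The code is *minimal* if $\operatorname{supp}(c)\not\subseteq\operatorname{supp}(u)$ whenever $c,u\in C$ are linearly independent.

Let $D\subseteq \mathrm{PG}(k-1,q)$ be the set of points spanned by the nonzero columns of $G$. It is a *cutting blocking set* if it meets every hyperplane, and $D\cap H\not\subseteq H'$ for any two distinct hyperplanes $H,H'$.

The two central results of [12] are the following characterization and bound.

**Theorem A.** *Let $k\ge2$. Then $C$ is minimal if and only if $D$ is a cutting blocking set.*

**Theorem B.** *Let $c\in C$ be nonzero. Suppose that every codeword that is not a multiple of $c$ has a zero in $\operatorname{supp}(c)$. Then*
$$\operatorname{wt}(c)\ge (k-1)(q-1)+1 .$$
*In particular, every minimal $[n,k,d]_q$ code has $d\ge(k-1)(q-1)+1$.*

In a minimal code, every nonzero codeword satisfies the hypothesis of Theorem B by definition. The condition $k\ge2$ in Theorem A is implicit in [12]: for $k=1$ the only projective hyperplane is empty, so nothing meets it.

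### Previous proofs

Theorem A was found independently by Tang, Qiu, Liao and Zhou [12] and by Alfarano, Borello and Neri [2]. The bound on $d$ was conjectured in [2] and proved in [12]. The stronger form stated here, for a single codeword, is due to Alfarano, Borello, Neri and Ravagnani [3, Theorem 2.8].

The proofs of the bound in [12] and by Héger and Nagy [10] quote the theorem of Jamison [11] and Brouwer–Schrijver [7]. It says that a subset of $F^r$ meeting every affine hyperplane has at least $r(q-1)+1$ points. The proof in [3] quotes the Alon–Füredi theorem [5] instead.

The standard short proofs of Jamison's theorem form a product of linear factors and then apply one of three auxiliary results:

1. A polynomial vanishing on $F^r$ reduces to zero modulo the polynomials $x_i^q-x_i$, as in [7].
2. The Combinatorial Nullstellensatz [4].
3. The identities $\sum_{a\in F}a^e=0$ for $0\le e<q-1$, as in the proof of the Chevalley–Warning theorem.

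### What is new

The contribution is a proof of Theorem B that **needs no such auxiliary result**. We form the product directly from the code. Its translates have disjoint supports, so they are linearly independent, and counting them gives the exact bound. The proof does not use Theorem A, any geometry, any bound on the number of roots of a polynomial, or any power sum.

Theorem A, which [12] calls its main theorem, is a translation of the definitions. Our proof replaces the reduction to projective codes and the two arguments by contradiction in [12] with one equivalence. That equivalence already appears in [2, Theorem 3.4] and [10], and I claim no essential simplification over those two proofs. The gain over the known proofs is in Theorem B, where the difficulty lies.

### Credit for ideas

The product is that of Brouwer and Schrijver, called the support polynomial in [3]. The principle that the indicator function of a point has the largest possible degree is familiar; see, for example, [1].

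The closest argument I know is due to Hegedüs [9], who combines transitive symmetry groups with monomial counts, using Gröbner bases. For $m$ hyperplanes covering all but one point of $F^r$, his general theorem gives $\binom{r+m}{r}\ge q^r$. This is weaker than the sharp bound $m\ge r(q-1)$, although his version for $0$–$1$ vectors is sharp when $q=2$.

## 2. Proof of Theorem A

For nonzero $v\in F^k$, let $H_v$ be the hyperplane $v\cdot x=0$. Since $(vG)_i=v\cdot g_i$, we have
$$\operatorname{supp}(v'G)\subseteq\operatorname{supp}(vG)\iff D\cap H_v\subseteq H_{v'} .$$
Indeed, both sides say that $v\cdot g_i=0$ implies $v'\cdot g_i=0$. Also, $vG$ and $v'G$ are linearly independent exactly when $H_v\ne H_{v'}$.

So $C$ is minimal exactly when $D\cap H\not\subseteq H'$ for all distinct hyperplanes $H,H'$. This condition forces $D\cap H\neq\varnothing$, because for $k\ge2$ there is a second hyperplane. ∎

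## 3. Proof of Theorem B

Put $S=\operatorname{supp}(c)$, $w=|S|$ and $r=k-1$. The case $r=0$ is trivial. Fix $j\in S$, and let $B$ be a generator matrix of the $r$-dimensional subcode $\{u\in C:u_j=0\}$. Define
$$f(x)=\prod_{i\in S\setminus\{j\}}(c+xB)_i ,\qquad x=(x_1,\dots,x_r). \tag{1}$$
Then $\deg f\le w-1$ and $f(0)\ne0$.

For nonzero $x\in F^r$, the codeword $c+xB$ differs from $c$ but has the same nonzero $j$th entry, so it is not a multiple of $c$. It therefore has a zero in $S\setminus\{j\}$, and $f(x)=0$.

Thus, for each $a\in F^r$, the function $f(x-a)$ on $F^r$ is nonzero at $a$ and nowhere else. These $q^r$ functions are linearly independent.

Expand each of them and lower the exponents using $x_s^q=x_s$. Each becomes a linear combination of those monomials
$$x_1^{e_1}\cdots x_r^{e_r},\qquad 0\le e_s\le q-1, \tag{2}$$
that have degree at most $w-1$. So at least $q^r$ of the monomials (2) have degree at most $w-1$.

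But the list (2) has only $q^r$ members. Hence all of them have degree at most $w-1$, including $(x_1\cdots x_r)^{q-1}$. This says that $w-1\ge r(q-1)$. ∎

Both theorems are now proved. The remaining sections give consequences and an extension.

## 4. Jamison's theorem and sharpness

The theorem quoted in [10, 12] now becomes a corollary.

**Corollary** (Jamison; Brouwer–Schrijver). *Let $r\ge1$. If $X\subseteq F^r$ meets every affine hyperplane, then $|X|\ge r(q-1)+1$.*

*Proof.* Every nonconstant affine function takes every value of $F$ on $X$. So the restrictions of the affine functions to $X$ form a code of dimension $r+1$, and every nonconstant codeword has a zero. Apply Theorem B to the all-ones word. ∎

Conversely, as observed in [12], every such $X$ is the support of a codeword in a minimal code. Add the whole hyperplane at infinity to obtain
$$D=X\cup H_\infty\subseteq \mathrm{PG}(r,q).$$
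For a hyperplane $H\ne H_\infty$, the set $D\cap H$ contains $H\cap H_\infty$ and an affine point, so it spans $H$. Also $D\cap H_\infty=H_\infty$. Hence $D$ is a cutting blocking set spanning $\mathrm{PG}(r,q)$. By Theorem A it defines a minimal code of dimension $r+1$, and a codeword corresponding to $H_\infty$ has support $X$.

This has two consequences.

- The distance bound for minimal codes implies Jamison's theorem. A proof that quotes Jamison's theorem therefore quotes an equivalent statement.
- The bound is sharp for all $q$ and $k\ge2$. Take $X$ to be the union of the coordinate axes. It meets every affine hyperplane and has $r(q-1)+1$ points.

## 5. The same count with multiplicities

The next statement is the coding form of Bruen's bound for multiple affine blocking sets [8]. It can also be derived from the punctured Nullstellensatz of Ball and Serra [6]. Counting translates proves it directly.

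**Theorem C.** *Let $k\ge2$ and $t\ge1$, and let $c\in C$ be nonzero. Suppose that every codeword that is not a multiple of $c$ has at least $t$ zeros in $\operatorname{supp}(c)$. Then*
$$\operatorname{wt}(c)\ge(k+t-2)(q-1)+1 .$$

*Proof.* Keep the notation of Section 3. The *order* of a polynomial at $a$ is the least degree of a nonzero term in its expansion in powers of $x-a$. The zero polynomial has infinite order.

The product $f$ in (1) has order $0$ at the origin. At every other point of $F^r$, at least $t$ of its factors vanish, so it has order at least $t$.

Let $N$ be the space of polynomials having order at least $t$ at every point of $F^r$. Let $M$ be the number of $\alpha\in\mathbb Z_{\ge0}^r$ with $|\alpha|:=\sum_s\alpha_s<t$.

*An independent set.* The $q^rM$ polynomials
$$(x-a)^\alpha f(x-a),\qquad a\in F^r,\quad |\alpha|<t,$$
have degree at most $w+t-2$. They are linearly independent modulo $N$. To see this, write a linear combination as $\sum_a p_a(x-a)f(x-a)$ with $\deg p_a<t$. If $p_b\neq0$, then the summand with $a=b$ has order less than $t$ at $b$, while all the others have order at least $t$ there. So the combination is not in $N$.

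*A spanning set.* For $0\le\beta_s\le q-1$ and $\gamma_s\ge0$, put
$$E_{\beta,\gamma}=\prod_{s=1}^r x_s^{\beta_s}(x_s^q-x_s)^{\gamma_s}=x^{\beta+q\gamma}+\text{terms of lower degree}.$$
Every exponent vector has the form $\beta+q\gamma$. By induction on the degree, the $E_{\beta,\gamma}$ of degree at most $w+t-2$ therefore span all polynomials of degree at most $w+t-2$.

*The count.* The $E_{\beta,\gamma}$ with $|\gamma|\ge t$ lie in $N$, and there are only $q^rM$ others. Comparing with the independent set, all these others must have degree at most $w+t-2$. Taking every $\beta_s=q-1$ and $|\gamma|=t-1$ gives
$$r(q-1)+q(t-1)\le w+t-2 .$$
This rearranges to $w\ge(r+t-1)(q-1)+1$. ∎
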